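# The triangle condition on a product of trees, up to the uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all $p$ for which bond percolation on a product of $N\ge2$ regular trees of degree $\ge3$ satisfies the triangle condition. For two trees these are the $p<p_u$, and the triangle sum diverges logarithmically at $p_u$. For three or more trees they are the $p\le p_u$. This follows from an estimate of the connection probabilities at $p_u$ that is sharp up to constants, and it answers a question of Hutchcroft. We also show that $p_u=p_{2\to2}$ on the product of a regular tree with any infinite transitive graph.

## 1. Introduction

### 1.1. Schonmann's lemma

Let $T$ be the regular tree of degree $q+1\ge3$, let $H$ be an infinite transitive graph, and consider Bernoulli bond percolation on the Cartesian product $T\times H$. Write $p_u$ for the infimum of those $p$ at which there is a unique infinite cluster. In 1999 Schonmann [13] proved, for $H=\mathbb Z$, that at $p_u$

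$$\mathbb P\big((u,y)\leftrightarrow(v,y)\big)\le q^{-d(u,v)/2}.\tag{1}$$

*Proof sketch.* The left side is supermultiplicative along geodesics. So if (1) fails for one pair, it fails by an exponential factor for distant pairs, even when paths are confined to a tube $T\times B$, with $B$ a large ball in $H$. Take two disjoint tubes, arbitrarily far apart. Their clusters are independent, and each can reach many more than $q^{m/2}$ of the roughly $q^m$ vertices at level $m$ of $T$. By the birthday paradox they have a good chance of passing over infinitely many common vertices of $T$, and each such vertex is an opportunity to join them. This gives long-range order, which is impossible below $p_u$. Left-continuity carries the bound to $p_u$. Lemma 2 gives the details for every $H$.

The bound (1) concerns two points with the same $H$ coordinate. To sum diagrams one needs the whole matrix

$$A_m(y,z)=\mathbb P_p\big((u,y)\leftrightarrow(v,z)\big),\qquad y,z\in H,\quad d(u,v)=m.$$

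This paper rests on the fact that the $\ell^2$ operator norm of this infinite matrix obeys the same bound as its diagonal entries, up to a constant.

### 1.2. The triangle condition

Let $\tau_p(x,y)=\mathbb P_p(x\leftrightarrow y)$. The triangle condition of Aizenman and Newman [1] holds at $p$ if

$$\nabla_p=\sum_{x,y}\tau_p(0,x)\tau_p(x,y)\tau_p(y,0)<\infty .$$

Kozma [9] proved it at $p_c$ for $T\times T$. Hutchcroft extended this to all products of trees [5] and to all graphs with a nonunimodular quasi-transitive group of automorphisms [7]. In [6] he introduced the threshold

$$p_{2\to2}=\sup\{p:\tau_p\text{ is a bounded operator on }\ell^2\}\le p_u,$$

below which the triangle condition holds automatically. A recent preprint of OpenAI [11] proves $p_c<p_{2\to2}$ for every nonamenable quasi-transitive graph. For nonamenable graphs this settles the question at $p_c$ and slightly above it.

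Much less is known at the other end of the nonuniqueness phase. Peres [12] showed that nonamenable products have infinitely many infinite clusters at $p_u$. Yamamoto [15] showed that the triangle condition fails at $p_u$ on $T\times\mathbb Z$. The work closest to ours is that of Hutchcroft and Pan [8], who proved $p_{2\to2}=p_u$ on $T\times H$ when $H$ is an *amenable* Cayley graph. This does not cover $T\times T$. Hutchcroft [5, Section 1] asked whether the triangle condition holds at $p_u$ on $T^N$, perhaps for large $N$. He also asked whether $\tau_{p_u}(0,x)\le C|x|^{-\gamma_N}q^{-|x|/2}$ for some $\gamma_N>0$. We answer both questions.

**Theorem 1.** *Let $G=T_1\times\dots\times T_N$, where $N\ge2$ and $T_i$ is a regular tree of degree $q_i+1\ge3$.*

*(i) If $N=2$, then $\nabla_p<\infty$ if and only if $p<p_u$. Moreover, $\nabla_p\approx\log\frac1{p_u-p}$ as $p\uparrow p_u$.*

*(ii) If $N\ge3$, then $\nabla_p<\infty$ if and only if $p\le p_u$.*

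Here $\approx$ means equality up to positive multiplicative constants. To our knowledge, the graphs in (ii) are the first nonamenable transitive graphs shown to satisfy the triangle condition at $p_u$. The theorem follows from the next estimate.

**Theorem 2.** *For the same graphs and all $x=(x_1,\dots,x_N)$,*

$$\tau_{p_u}(0,x)\approx(1+|x|)^{2-3N}\prod_{i=1}^N(1+|x_i|)\,q_i^{-|x_i|/2}.$$

In particular, the best exponent in Hutchcroft's question is $\gamma_N=2N-2$. The first part of the argument needs only one factor to be a tree.

**Theorem 3.** *Let $T$ be a regular tree of degree $q+1\ge3$, and let $H$ be any infinite, connected, locally finite transitive graph. On $T\times H$ we have $p_{2\to2}=p_u$, so $\nabla_p<\infty$ for every $p<p_u$. At $p=p_u$,*

$$q^{-m/2}\le\|A_m\|\le Cq^{-m/2}\qquad\text{for all }m\ge0.$$

The last estimate appears to be new for amenable $H$ as well. In that case $\|A_m\|$ is the expected size of the intersection of the cluster with a copy of $H$ at distance $m$. The corresponding bounds in [8] are for $p<p_u$, with constants depending on $p$.

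### 1.3. Why does the number of trees matter?

Here is a heuristic. The natural weight for $\ell^2$ questions on a tree is the square of the function $\phi(n)\approx(n+1)q^{-n/2}$ defined in (5). With this weight the sphere of radius $n$ has mass about $n^2$, as in $\mathbb R^3$. So each tree counts for three dimensions. Theorem 2 says that $\tau_{p_u}/\phi$ behaves like the Green function $|x|^{2-D}$ of $\mathbb R^D$ with $D=3N$. The triangle of that function converges exactly when $D>6$, and $T\times T$ lies on the border.

### 1.4. Proof sketch

**Step 1.** Let $\mu^m$ be the exponential order of the left side of (1) at distance $m$. Schonmann's lemma gives $\mu\le q^{-1/2}$ for $p\le p_u$.

**Step 2.** Cutting a path gives $A_{m+n}\le A_mA_n$. We prove an approximate converse by joining two connections through a tube of length $L$ (Lemma 3). Overcounting requires two tubes to be crossed, which is far less likely than crossing one. The diagram describing the overcount converges because $q\mu^3<1$.

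**Step 3.** Restrict the percolation to $T\times B(R)$ and let $M(R)=\sup_m\mu^{-m}\|A_m\|$ there. This grows at most exponentially in $R$. Step 2 with $L\approx\log M(R)$ shows that, once $M(R)$ is large, $M(R+r)\ge M(R)^{5/4}$ for a fixed $r$. So $M(R)$ is never large (Lemma 4), and Theorem 3 follows. The logarithmic separation and the contradiction from overly fast growth are modelled on [9, Lemmas 8 and 9].

**Step 4.** On a product of trees, Theorem 3 applies in each coordinate separately. Comparing the resulting estimates shows that a connection travelling distance $m$ in one tree usually travels a comparable distance in the others. Three convolutions with large spheres smooth a kernel on a tree. This gives the upper bound in Theorem 2 (Lemma 6).

**Step 5.** The upper bound makes Step 2 effective entry by entry (Lemma 7). The result is a weak analogue of Ancona's inequalities [2] for Green functions. We use it to prove the lower bound near the coordinate axes, and then to spread it to all directions (Lemma 9).

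### 1.5. The case of $T\times\mathbb Z^d$

Theorem 3 gives the triangle condition on $T\times\mathbb Z^d$ for $p<p_u$, as was already known from [8]. The count in Section 1.3 suggests that it holds at $p_u$ exactly when $d\ge4$. We do not prove this. Step 4 needs a tree in every coordinate, and we have no substitute that controls the displacement in $\mathbb Z^d$. Our argument also says nothing about amenable graphs, or about products in which neither factor is a tree.

### 1.6. Notation and conventions

Every graph has a root $0$. We write $d$ for graph distance, $|x|=d(0,x)$, $B(y,r)$ for balls in $H$, and $B(r)=B(0,r)$. Also $\mathbb N=\{0,1,\dots\}$. The positive constants $c,C$ may change from line to line and may depend on the graph. In Section 2 they may also depend on $p$ and on the tube radius $r$.

A *kernel* is a matrix with nonnegative entries. Inequalities between kernels are entrywise, products are matrix products, and $K^{\circ2}$ is the entrywise square. The $\ell^2$ operator norm $\|K\|$ is monotone in the entries. Each entry is at most $\|K\|$, so $\|K^{\circ2}\|\le\|K\|^2$.

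We use the Harris (FKG) and van den Berg–Kesten (BK) inequalities [4, Chapter 2], and the tree-graph inequality [1]

$$\mathbb P(a\leftrightarrow x,\ a\leftrightarrow y)\le\sum_w\tau(a,w)\tau(w,x)\tau(w,y).$$

All three hold in any subgraph. We also use the following known facts.

**(a)** On a transitive graph, $\inf_{x,y}\tau_p(x,y)>0$ implies $p\ge p_u$. This is due to Lyons and Schramm [10] in the unimodular case, which includes products of trees, and to Tang [14] in general.

**(b)** By [4, Theorem 2.38],

$$\tau_{p^\gamma}(x,y)\le\tau_p(x,y)^\gamma\qquad(\gamma\ge1).\tag{2}$$

**(c)** For $p<p'$, one obtains $p'$-percolation from $p$-percolation by *sprinkling*, that is, opening each edge independently with probability $\delta=(p'-p)/(1-p)$. Let $J$ be the adjacency matrix. Cutting a path at its first sprinkled edge, or at all of them, and applying BK gives

$$\tau_{p'}\le\tau_p+\delta\,\tau_pJ\tau_{p'},\qquad \tau_{p'}\le\sum_{k\ge0}\delta^k\,\tau_p(J\tau_p)^k.\tag{3}$$

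Compare [6, Lemma 2.4].

**(d)** A kernel on a product of one or more regular trees is *radial* if $K(x,y)$ depends only on the distances $d(x_i,y_i)$. Radial kernels commute and satisfy

$$\|K\|=\sum_xK(0,x)\phi(x),\qquad K\phi=\|K\|\phi,\tag{4}$$

where

$$\phi(x)=\prod_i\Big(1+\frac{q_i-1}{q_i+1}|x_i|\Big)q_i^{-|x_i|/2}.\tag{5}$$

For one tree see [3, Chapter II]. The kernel $S_m(u,v)=\mathbf 1\{d(u,v)=m\}$ is a polynomial in $J$ that attains its norm at the top of the spectrum, and $\phi$ is the radial eigenfunction there. Taking sums of tensor products gives the general case. In particular,

$$\|S_m\|\approx(m+1)q^{m/2}.$$

For radial $K$ put $\|K\|_*=\sup_xK(0,x)/\phi(x)$. Then (4) gives

$$\|KK'\|_*\le\|K\|\,\|K'\|_*,\qquad \|K\|_*\le C\|K\|.\tag{6}$$

## 2. Preliminaries for a tree times a transitive graph

In this section $T$ and $H$ are as in Theorem 3, and $0<p<1$. Fix a bi-infinite geodesic $(v_i)_{i\in\mathbb Z}$ in $T$ with $v_0=0$. For $W\subset H$ let

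$$A^W_m(y,z)=\mathbb P_p\big((v_0,y)\leftrightarrow(v_m,z)\text{ in }T\times W\big),$$

with value $0$ unless $y,z\in W$. Thus $A_m=A_m^H$. By the symmetries of $T$, this kernel is symmetric, and any other two vertices at distance $m$ give the same kernel. A path from $\{v_0\}\times W$ to $\{v_{m+n}\}\times W$ visits $\{v_m\}\times W$, so BK gives

$$A^W_{m+n}\le A^W_mA^W_n.\tag{7}$$

By FKG, the sequences $A_m(0,0)$ and $t_m(r):=A_m^{B(r)}(0,0)$ are supermultiplicative. We may therefore define

$$\mu=\mu(p)=\lim_mA_m(0,0)^{1/m},\qquad \mu_r=\lim_m t_m(r)^{1/m},$$

and both limits are suprema over $m\ge1$.

**Lemma 1.** *We have $\mu_0=p$ and $\mu_r\uparrow\mu$. For all $m\geq 0$ and all $y,z$,*

$$t_m(r)\ge c\mu_r^m,\qquad A_m^{B(r)}(y,z)\le p^{-2r}\mu_r^m .$$

*Proof.* Clearly $t_m(0)=p^m$. Since $t_m(r)\uparrow A_m(0,0)$, exchanging suprema gives $\mu_r\uparrow\mu$. By FKG, $A_m^{B(r)}(y,z)\le p^{-|y|-|z|}t_m(r)$, which gives the second inequality. Combined with (7), it also gives $t_{m+n}(r)\le C_1t_m(r)t_n(r)$, where $C_1=|B(r)|p^{-2r}$. So $C_1t_m(r)$ is submultiplicative, and hence is at least $\mu_r^m$. ∎

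The next lemma is Schonmann's argument, written for general $H$.

**Lemma 2.** *If $\mu(p)>q^{-1/2}$, then $p\ge p_u$.*

*Proof.* Fix $r$ with $q\mu_r^2>1$. For $y\in H$ let

$$U_y=\{u\in T:(0,y)\leftrightarrow(u,y)\text{ in }T\times B(y,r)\}.$$

By Lemma 1, $\mathbb P(u\in U_y)\ge c\mu_r^{|u|}$. Suppose $|u|=|u'|=n$, and the geodesics from $0$ to $u$ and $u'$ part at a vertex $w$ with $|w|=j$. If $u,u'\in U_y$, then each of $(0,y)$, $(u,y)$, $(u',y)$ is joined to $\{w\}\times B(y,r)$ through its own branch at $w$. These three connections use disjoint sets of edges. So Lemma 1 gives

$$\mathbb P(u,u'\in U_y)\le C\mu_r^{2n-j}.$$

Let $d(y,y')>2r$, so that $U_y$ and $U_{y'}$ are independent. Let $Z_n$ count their common vertices at level $n$. Then

$$\mathbb EZ_n\ge c(q\mu_r^2)^n,\qquad \mathbb EZ_n^2\le C\sum_{j=0}^n(q\mu_r^2)^{2n-j}\le C(q\mu_r^2)^{2n}.$$

Hence $\mathbb P(Z_n>0)\ge c$ for all $n$. By Fatou's lemma, $U_y\cap U_{y'}$ is infinite with probability at least $c$, uniformly in $y,y'$.

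Take $p<p'<p''<1$ and a path $\pi$ from $y$ to $y'$ in $H$. If $U_y\cap U_{y'}$ is infinite, then sprinkling almost surely opens one of the disjoint paths $\{u\}\times\pi$ with $u\in U_y\cap U_{y'}$. Thus

$$\tau_{p'}\big((0,y),(0,y')\big)\ge c_1>0\qquad\text{for all }y,y',$$

the case $d(y,y')\le2r$ being trivial.

Now fix $u\in T$. By FKG, for each $y$ the event

$$\{(0,0)\leftrightarrow(0,y)\}\cap\{(u,0)\leftrightarrow(u,y)\}$$

has probability at least $c_1^2$ at $p'$. Since $H$ is infinite, with probability at least $c_1^2$ it occurs for infinitely many $y$. Sprinkling again gives $\tau_{p''}((0,0),(u,0))\ge c_1^2$. By FKG, $\inf\tau_{p''}\ge c_1^3$. So $p''\ge p_u$ by (a), and $p''>p$ was arbitrary. ∎

We turn to the converse of (7). Given $W\subset H$ and $\ell\ge1$, let $T^-$ be the component of $v_0$ in $T\setminus\{v_\ell\}$, and define

$$X_m(y,z)=\mathbb P\big((v_{-m},y)\leftrightarrow(v_0,z)\text{ in }T^-\times W\big),$$

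$$E_{m,n}=\sum_{u,u'\in T}A^W_{d(v_{-m},u)}\,\big(A^W_{|u|}A^W_{|u'|}\big)^{\circ2}\,A^W_{d(v_{-n},u')}.$$

A path that leaves $T^-\times W$ visits $\{v_\ell\}\times W$, so BK gives

$$0\le A^W_m-X_m\le A^W_{m+\ell}A^W_\ell.\tag{8}$$

To bound $E_{m,n}$ we will use the following estimate. If $\mu<q^{-1/3}$ and $\beta\ge0$, then

$$\sum_{u\in T}(1+|u|)^\beta\mu^{d(v_{-m},u)+2|u|}\le C_\beta\,\mu^m.\tag{9}$$

Indeed, let $v_{-i}$ be the point of the segment $[v_{-m},v_0]$ nearest to $u$, and let $k=d(u,v_{-i})$. At most $2q^k$ vertices have given $i$ and $k$. For them $|u|=i+k$, and the exponent of $\mu$ is $m+i+3k$. The sum over $i$ and $k$ converges since $q\mu^3<1$.

**Lemma 3.** *Let $r\ge0$, and let $W^+$ be the set of vertices within distance $r$ of $W$. Then*

$$c\,\mu_r^{9\ell}\,X_mX_n^{\mathsf T}\le A^{W^+}_{m+n+9\ell}+C\mu_r^{14\ell}E_{m,n},$$

*where $c$ and $C$ do not depend on $W,\ell,m,n$.*

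*Proof.* Put $L=9\ell$, and let $T^+$ be the component of $v_L$ in $T\setminus\{v_{L-\ell}\}$. Fix $y_0,y_1\in W$, and set $a=(v_{-m},y_0)$ and $b=(v_{L+n},y_1)$. For $y\in W$ consider the events

$$\begin{aligned}
\mathcal L_y&=\{a\leftrightarrow(v_0,y)\text{ in }T^-\times W\},\\
\mathcal M_y&=\{(v_0,y)\leftrightarrow(v_L,y)\text{ in }T\times B(y,r)\},\\
\mathcal R_y&=\{(v_L,y)\leftrightarrow b\text{ in }T^+\times W\}.
\end{aligned}$$

Call $y$ *active* if all three occur. Let $Z$ be the number of active vertices. Let $Z'$ be the number of ordered pairs of active vertices at distance greater than $2r$. If some $y$ is active, then every active vertex either lies in $B(y,2r)$ or forms such a pair with $y$. Hence

$$Z\le|B(2r)|\,\mathbf 1\{Z\ge1\}+Z'.\tag{10}$$

If $Z\ge1$, then $a\leftrightarrow b$ in $T\times W^+$. So $\mathbb P(Z\ge1)\le A^{W^+}_{m+n+L}(y_0,y_1)$. By FKG and Lemma 1,

$$\mathbb EZ\ge t_L(r)\,(X_mX_n^{\mathsf T})(y_0,y_1)\ge c\mu_r^{9\ell}(X_mX_n^{\mathsf T})(y_0,y_1).$$

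It remains to bound $\mathbb EZ'$. The event $\mathcal M_y$ implies the event $\mathcal M_y'$ that an open path joins $\{v_\ell\}\times B(y,r)$ to $\{v_{L-\ell}\}\times B(y,r)$ inside

$$\big(T\setminus(T^-\cup T^+)\big)\times B(y,r).$$

By Lemma 1, $\mathbb P(\mathcal M'_y)\le C\mu_r^{7\ell}$. When $d(y,y')>2r$, the four events

$$\mathcal M'_y,\qquad \mathcal M'_{y'},\qquad \mathcal L_y\cap\mathcal L_{y'},\qquad \mathcal R_y\cap\mathcal R_{y'}$$

depend on disjoint sets of edges. Therefore

$$\mathbb EZ'\le C\mu_r^{14\ell}\sum_{y,y'\in W}\mathbb P(\mathcal L_y\cap\mathcal L_{y'})\,\mathbb P(\mathcal R_y\cap\mathcal R_{y'}).$$

The tree-graph inequality in $T\times W$ gives

$$\mathbb P(\mathcal L_y\cap\mathcal L_{y'})\le\sum_{u\in T,\,w\in W}A^W_{d(v_{-m},u)}(y_0,w)\,A^W_{|u|}(w,y)\,A^W_{|u|}(w,y').$$

By reflection, the same bound holds for $\mathcal R_y\cap\mathcal R_{y'}$ with $n,y_1,u',w'$ in place of $m,y_0,u,w$. In the product of the two bounds, the sum over $y$ and the sum over $y'$ each produce $(A^W_{|u|}A^W_{|u'|})(w,w')$. Thus $\mathbb EZ'\le C\mu_r^{14\ell}E_{m,n}(y_0,y_1)$. Taking expectations in (10) proves the lemma. ∎

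**Lemma 4.** *If $\mu=\mu(p)<q^{-1/3}$, then $\mu^m\le\|A_m\|\le C\mu^m$ for all $m\ge0$.*

*Proof.* By (7), $A_{km}(0,0)\le\|A_m\|^k$. Letting $k\to\infty$ gives the lower bound.

For the upper bound let

$$M(R)=\sup_{m\ge0}\mu^{-m}\big\|A_m^{B(R)}\big\|.$$

By Lemma 1,

$$M(R)\le|B(R)|\,p^{-2R}\le C^{R+1}.\tag{11}$$

Since $\mu<1$, we can fix $r\ge1$ with $\mu_r^{9}\ge\mu^{19/2}$.

Suppose that $M:=M(R)\ge4$. Choose $m$ with $\|A_m^{B(R)}\|\ge\frac12M\mu^m$. Let $\ell$ be the least integer with $\mu^\ell\le1/M$, so that $\mu^\ell\ge\mu/M$. We apply Lemma 3 with $W=B(R)$ and $n=m$. By (8),

$$\|X_m\|\ge\tfrac12M\mu^m-M^2\mu^{m+2\ell}\ge\tfrac14M\mu^m.$$

By (9),

$$\|E_{m,m}\|\le\Big(M^3\sum_{u\in T}\mu^{d(v_{-m},u)+2|u|}\Big)^2\le CM^6\mu^{2m}.$$

Take norms in Lemma 3, use $\|X_mX_m^{\mathsf T}\|=\|X_m\|^2$, and divide by $\mu^{2m+9\ell}$. The result is

$$M(R+r)\ge c\mu^{\ell/2}M^2-C\mu^{5\ell}M^6\ge cM^{3/2}-CM,$$

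with constants independent of $R$.

Consequently there is $M_0\ge4$ such that $M(R)\ge M_0$ implies $M(R+r)\ge M(R)^{5/4}$. If $M(R)\ge M_0$ for some $R$, then $M(R+kr)\ge M_0^{(5/4)^k}$ for all $k$, which contradicts (11). So $M(R)<M_0$ for all $R$. Since $A_m^{B(R)}\uparrow A_m$ entrywise, $\|A_m\|\le M_0\mu^m$. ∎

*Proof of Theorem 3.* Since $\mu(p)\ge p$, Lemma 2 shows that $0<p_c\le p_u\le q^{-1/2}<1$. It also shows that $\mu(p)\le q^{-1/2}$ for $p<p_u$. The function $\mu$ is lower semicontinuous, being a supremum of roots of connection probabilities in finite subgraphs. Hence $\mu(p_u)\le q^{-1/2}$. By (2), $\mu(p)<q^{-1/2}$ for every $p<p_u$.

Whenever $\mu(p)<q^{-1/2}$, Lemma 4 and the identity $\tau_p=\sum_mS_m\otimes A_m$ give

$$\|\tau_p\|\le C\sum_m(m+1)q^{m/2}\mu(p)^m<\infty .\tag{12}$$

In particular $\nabla_p\le\|\tau_p\|^3<\infty$ for $p<p_u$. For $p>p_u$, uniqueness and FKG give $\inf\tau_p>0$, so $\|\tau_p\|=\nabla_p=\infty$. Thus $p_{2\to2}=p_u$.

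If $\mu(p_u)<q^{-1/2}$, then (12) holds at $p_u$. The second inequality in (3) then makes $\|\tau_p\|$ finite for some $p>p_u$, which is impossible. So $\mu(p_u)=q^{-1/2}$, and Lemma 4 gives the bounds on $\|A_m\|$. ∎

## 3. The product of $N$ trees

From now on $G=T_1\times\dots\times T_N$ with $N\ge2$. Until the proof of Theorem 1 we take $p=p_u$ and write $\tau=\tau_{p_u}$. Define $f$ on $\mathbb N^N$ by

$$\tau(0,x)=f(|x_1|,\dots,|x_N|)\,\phi(x).$$

Theorem 2 says that $f(\mathbf n)\approx(1+|\mathbf n|)^{2-3N}$, where $|\mathbf n|=\sum_in_i$. By FKG, changing one coordinate of $\mathbf n$ by $1$ changes $f$ by at most a constant factor.

We single out $T=T_1$, $q=q_1$ and $H=T_2\times\dots\times T_N$. Everything we prove also holds with any other factor singled out. The index $j$ runs over $2,\dots,N$.

Put $\bar A_m=q^{m/2}A_m$. This is a radial kernel on $H$, and $1\le\|\bar A_m\|\le C$ by Theorem 3. On a single tree let $\sigma_a=S_a/\|S_a\|$, and for $\mathbf a\in\mathbb N^{N-1}$ let $\sigma_{\mathbf a}=\bigotimes_j\sigma_{a_j}$. Expand

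$$\bar A_m=\sum_{\mathbf a}\alpha_m(\mathbf a)\,\sigma_{\mathbf a}.$$

By (4), $\sum_{\mathbf a}\alpha_m(\mathbf a)=\|\bar A_m\|$. If $|y_j|=a_j$ for all $j$, then

$$\bar A_m(0,y)\approx(m+1)f(m,\mathbf a)\,\phi(y),\qquad \alpha_m(\mathbf a)\approx(m+1)f(m,\mathbf a)\prod_j(a_j+1)^2.\tag{13}$$

Theorem 3, applied with $T_j$ as the tree, gives $\sum_{x:|x_j|=s}\tau(0,x)\phi(x)\le C(s+1)$. In the present notation this reads

$$\sum_{m\ge0}(m+1)\sum_{\mathbf a:\,a_j=s}\alpha_m(\mathbf a)\le C(s+1).\tag{14}$$

Call a pair $(a,b)\in\mathbb N^2$ *$s$-admissible* if $|a-b|\le s\le a+b$ and $a+b-s$ is even. Equivalently,

$$a=i+k,\qquad b=s-i+k$$

for some, necessarily unique, integers $0\le i\le s$ and $k\ge0$. A pair of vectors is *$\mathbf s$-admissible* if it is admissible in every coordinate.

**Lemma 5.** *On a regular tree of degree $q+1\ge3$, let $|y|=s$. Then $S_aS_b(0,y)\approx q^{(a+b-s)/2}$ if $(a,b)$ is $s$-admissible, and $S_aS_b(0,y)=0$ otherwise. Moreover,*

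$$\|\sigma_a\sigma_b\sigma_{b'}\|_*\le\frac{C}{(a+1)(b+1)(b'+1)}.$$

*Proof.* A vertex that branches off the geodesic $[0,y]$ at position $i$, and lies at distance $k$ from it, has distances $i+k$ from $0$ and $s-i+k$ from $y$. There are $\approx q^k$ such vertices. This proves the first claim.

Put $\tilde S_a=q^{-a/2}S_a$, so that $\sigma_a\approx\tilde S_a/(a+1)$. The first claim gives $\tilde S_a\tilde S_b\le C\sum_{n\geq 0}\tilde S_n$. Applying it once more,

$$\tilde S_a\tilde S_b\tilde S_{b'}(0,y)\le C\sum_n\tilde S_n\tilde S_{b'}(0,y)\le Cq^{-s/2}\,\#\{n:|n-b'|\le s\}\le C\phi(y).\qquad∎$$

**Lemma 6.** *We have $\|\bar A_m\|_*\le C(m+1)^{3-3N}$. Consequently, $f(\mathbf n)\le C(1+|\mathbf n|)^{2-3N}$.*

*Proof.* Let

$$\gamma_j(m)=\sum_{\mathbf a}\frac{\alpha_m(\mathbf a)}{a_j+1}.$$

We claim that $\sum_{R\le m<2R}\gamma_j(m)\le C$ for every integer $R\ge1$. The terms with $a_j\ge R$ contribute at most $R^{-1}\sum_{R\le m<2R}\|\bar A_m\|\le C$. By (14), the terms with $a_j=s$ contribute at most $C/R$ for each $s<R$. This proves the claim. Hence there is $m_j\in[R,2R)$ with $\gamma_j(m_j)\le C/R$.

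For $m<6N$ the bound on $\|\bar A_m\|_*$ follows from (6). Otherwise take $R=\lfloor m/6N\rfloor$ and $m_1=m-3\sum_jm_j\ge0$. By (7),

$$\bar A_m\le\bar A_{m_1}\prod_j\bar A_{m_j}^3.$$

Expand each of the last $3(N-1)$ factors in the kernels $\sigma_{\mathbf a}$. Each resulting term is a tensor product over $j$, whose $j$th component is a product of $3(N-1)$ normalized spheres on $T_j$. In that component, apply Lemma 5 to the three spheres that come from $\bar A_{m_j}^3$. The other spheres have norm $1$, so by (6) they do not increase $\|\cdot\|_*$. Since $\|\cdot\|_*$ is multiplicative over tensor products, summing the terms gives

$$\|\bar A_m\|_*\le C\|\bar A_{m_1}\|\prod_j\gamma_j(m_j)^3\le CR^{3-3N}.$$

By (13), $f(\mathbf n)\le C(1+n_1)^{2-3N}$. The same holds for every coordinate, and we choose the largest. ∎

We can now bound the error terms of Lemma 3 entry by entry.

**Lemma 7.** *For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, for all $m,m'\ge0$ and $y\in H$,*

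$$\bar A_{m+m'}(0,y)\ge c(\varepsilon)\Big(\bar A_m\bar A_{m'}(0,y)-\varepsilon\,(m+1)^{3-3N}\phi(y)\Big).$$

*Proof.* Use Lemma 3 with $W=H$ and $r=0$, so that $\mu_r=p$. Recall that $\mu=q^{-1/2}$. All the kernels involved are radial, and in particular symmetric. By (8),

$$0\le A_mA_{m'}-X_mX_{m'}\le A_{m+\ell}A_\ell A_{m'}+A_mA_{m'+\ell}A_\ell .$$

In each of the two products, bound the first factor by Lemma 6 and the others by Theorem 3. By (6),

$$\|A_mA_{m'}-X_mX_{m'}\|_*\le Cq^{-\ell}\mu^{m+m'}(m+1)^{3-3N}.$$

Treat each term of $E_{m,m'}$ in the same way. Since $m+1\le(1+d(v_{-m},u))(1+|u|)$, Lemma 6 gives

$$\|A_{d(v_{-m},u)}\|_*\le C(m+1)^{3-3N}(1+|u|)^{3N-3}\mu^{d(v_{-m},u)}.$$

So (9) yields

$$\|E_{m,m'}\|_*\le C\mu^{m+m'}(m+1)^{3-3N}.$$

Finally, $A_{m+m'}\ge p^{9\ell}A_{m+m'+9\ell}$ by FKG. Lemma 3 now gives

$$\bar A_{m+m'}(0,y)\ge cp^{18\ell}\Big(\bar A_m\bar A_{m'}(0,y)-C(q^{-\ell}+p^{5\ell})(m+1)^{3-3N}\phi(y)\Big).$$

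Choose $\ell$ with $C(q^{-\ell}+p^{5\ell})\le\varepsilon$. ∎

We will use this in the following form.

**Lemma 8.** *For every $\delta>0$ there is $c(\delta)>0$ with the following property. Let $R\ge1$, $m,m'\in[\delta R,R/\delta]$ and $\mathbf s\in\mathbb N^{N-1}$. Suppose that at least $\delta R^{N-1}\prod_j(s_j+1)$ of the $\mathbf s$-admissible pairs $(\mathbf a,\mathbf b)$ satisfy*

$$a_j,b_j\ge\delta R\ \text{ for all }j,\qquad f(m,\mathbf a)\ge\delta R^{2-3N},\qquad f(m',\mathbf b)\ge\delta R^{2-3N}.$$

*Then $f(m+m',\mathbf s)\ge c(\delta)R^{2-3N}$.*

*Proof.* Take $y\in H$ with $|y_j|=s_j$ for all $j$. By (13) and Lemma 5,

$$\frac{\bar A_m\bar A_{m'}(0,y)}{\phi(y)}\approx(m+1)(m'+1)\sum_{(\mathbf a,\mathbf b)}f(m,\mathbf a)f(m',\mathbf b)\prod_j\frac{(a_j+1)(b_j+1)}{s_j+1},$$

where the sum is over $\mathbf s$-admissible pairs. By hypothesis, this is at least

$$c_1(\delta)\,R^2\,R^{2(2-3N)}\,R^{3(N-1)}=c_1(\delta)R^{3-3N}.$$

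Apply Lemma 7 with $\varepsilon=\frac12c_1(\delta)\delta^{3N-3}$, and then use (13). ∎

**Lemma 9.** *We have $f(\mathbf n)\ge c(1+|\mathbf n|)^{2-3N}$ for all $\mathbf n\in\mathbb N^N$.*

*Proof.* In this proof distances between vectors are in the supremum norm. Call $\xi\in[0,\infty)^N\setminus\{0\}$ *good* if there is $\eta>0$ such that

$$f(\mathbf n)\ge\eta R^{2-3N}\quad\text{whenever }R\ge1/\eta\text{ and }\mathbf n\in\mathbb N^N\text{ is within }\eta R\text{ of }R\xi .$$

The good vectors form a relatively open set that is closed under multiplication by positive scalars. We show that it contains the coordinate vectors $e_i$ and is closed under addition. Then every $\xi$ is good. Compactness of the simplex gives the lemma for large $|\mathbf n|$, and $f>0$ gives it for the remaining $\mathbf n$.

*1. The coordinate vectors are good.* It suffices to treat $e_1$. Let $m$ be large. By (13) and Lemma 6,

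$$\alpha_m(\mathbf a)\le Cm\,(m+|\mathbf a|)^{2-3N}\prod_j(a_j+1)^2.$$

For $\Lambda\ge1$, the vectors with $\max_ja_j>\Lambda m$ therefore have total $\alpha_m$-mass at most

$$Cm\sum_{t>\Lambda m}t^{2-3N}\,t^{2(N-1)}\,t^{N-2}=Cm\sum_{t>\Lambda m}t^{-2}\le \frac C\Lambda.$$

Fix $\Lambda$ so that this is at most $\frac12$. The total mass is at least $1$, so the box $[0,\Lambda m]^{N-1}$ has mass at least $\frac12$. Each of its points has mass at most $Cm^{1-N}$. Hence at least $cm^{N-1}$ of its points have mass at least $cm^{1-N}$, and by (13) these points satisfy $f(m,\mathbf a)\ge cm^{2-3N}$.

If $\delta_1>0$ is a small enough constant, at most half of these points have a coordinate below $\delta_1m$. Let $U$ be the set of the remaining ones, so that $|U|\ge cm^{N-1}$.

Let $\mathbf s$ have even coordinates, all at most $\delta_1m$. Sort the points $\mathbf a\in U$ into classes according to the parities of the $a_j$ and the values $\lfloor a_j/(s_j+1)\rfloor$. There are at most $C\prod_j\frac m{s_j+1}$ classes. By Cauchy–Schwarz, at least

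$$cm^{N-1}\prod_j(s_j+1)$$

ordered pairs of points of $U$ lie in a common class. Every such pair is $\mathbf s$-admissible. Lemma 8, with $R=m=m'$, gives $f(2m,\mathbf s)\ge cm^{2-3N}$. Changing the coordinates by at most $1$ costs only a constant factor, so the parity restrictions can be dropped. Thus $e_1$ is good.

*2. A sum of good vectors is good.* Let $\xi$ and $\xi'$ be good, and relabel the trees so that $\xi_1>0$. By openness we may move a small multiple of $e_1$ from $\xi$ to $\xi'$, so we may assume $\xi_1'>0$ too. Take $\eta\le\min(\xi_1,\xi_1')$ that works for both vectors.

Let $R$ be large, and let $(n,\mathbf s)\in\mathbb N^N$ be within $\eta R/10$ of $R(\xi+\xi')$. Write

$$(n,\mathbf s)=(m,\mathbf i^0)+(m',\mathbf s-\mathbf i^0),$$

where $(m,\mathbf i^0)$ is the coordinatewise minimum of $(n,\mathbf s)$ and $\lfloor R\xi\rfloor$. The two summands lie in $\mathbb N^N$ and are within $\eta R/5$ of $R\xi$ and $R\xi'$, respectively. In particular $m,m'\approx R$.

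Consider the $\mathbf s$-admissible pairs $\mathbf a=\mathbf i+\mathbf k$, $\mathbf b=\mathbf s-\mathbf i+\mathbf k$ with

$$0\le i_j\le s_j,\qquad|i_j-i^0_j|\le\eta R/5,\qquad\eta R/5\le k_j\le2\eta R/5 .$$

All their coordinates are at least $\eta R/5$. Also $(m,\mathbf a)$ and $(m',\mathbf b)$ are within $\eta R$ of $R\xi$ and $R\xi'$, so $f\ge\eta R^{2-3N}$ at both points.

There are at least $cR$ choices for each $k_j$. There are at least $\min(s_j+1,\eta R/5)\ge c(s_j+1)$ choices for each $i_j$, because $s_j\le CR$. The constants here depend on $\xi,\xi'$ and $\eta$, but not on $R$ or $(n,\mathbf s)$. Lemma 8 gives $f(n,\mathbf s)\ge cR^{2-3N}$, so $\xi+\xi'$ is good. ∎

*Proof of Theorem 2.* Combine Lemmas 6 and 9 with (5). ∎

*Proof of Theorem 1.* We saw in the proof of Theorem 3 that $\nabla_p$ is finite for $p<p_u$ and infinite for $p>p_u$.

Let $g=\tau_{p_u}$. For $R=1,2,4,\dots$, let $g_R$ be the part of $g$ supported on pairs with $R\le1+d(x,y)<2R$. Since $\sum_{|x|\le2R}\phi(x)^2\le CR^{3N}$, Theorem 2 and (4) give

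$$\|g_R\|_*\le CR^{2-3N},\qquad\|g_R\|\le CR^2.\tag{15}$$

In a product of such kernels, use $\|\cdot\|_*$ for a factor with the largest scale and $\|\cdot\|$ for the others. By (6), for each dyadic $R$,

$$\sum_{\max(R_1,R_2,R_3)=R}g_{R_1}g_{R_2}g_{R_3}(0,0)\le CR^{6-3N}.\tag{16}$$

For $N\ge3$ this is summable over dyadic $R$. So $\nabla_{p_u}<\infty$, which proves (ii).

Now let $N=2$ and $p=p_u-\varepsilon$, with $\varepsilon>0$ small. Since $g(x,y)\le Ce^{-c\,d(x,y)}$, inequality (2) gives

$$\tau_p(x,y)\le Ce^{-c\varepsilon d(x,y)}g(x,y).$$

Together with (16), this yields

$$\nabla_p\le C\sum_{R\text{ dyadic}}e^{-c\varepsilon R}\le C\log(1/\varepsilon).$$

For the lower bound, FKG gives $Jg\le Cg$, so the first inequality in (3) gives $g\le\tau_p+C\varepsilon g^2$. A term $g_{R_1}g_{R_2}(0,x)$ vanishes unless $\max(R_1,R_2)\ge(1+|x|)/4$. Hence, by (15) and Theorem 2,

$$g^2(0,x)\le C\phi(x)\sum_{\substack{R\text{ dyadic}\\R\ge(1+|x|)/4}}R^{-2}\le C(1+|x|)^2g(0,x).$$

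It follows that $\tau_p(x,y)\ge\frac12g(x,y)$ whenever $d(x,y)\le c_1\varepsilon^{-1/2}$.

Fix a dyadic $R\le c_1\varepsilon^{-1/2}/8$. Consider the pairs $(x,y)$ such that, in each of the two trees, the tripod spanned by $0,x_i,y_i$ has all three leg lengths in $[R,2R)$. The three distances between $0,x,y$ then lie in $[4R,8R]$.

In the tree $T_i$, given leg lengths with sum $k$ are realized by $\approx q_i^k$ pairs $(x_i,y_i)$. For each of these, the product of the three values of $\phi$ along the sides of the triangle is $\approx R^3q_i^{-k}$. There are $R^3$ choices of leg lengths, so each tree contributes a factor $\approx R^6$. By Theorem 2, these pairs $(x,y)$ contribute at least

$$c\,(R^{-4})^3\,(R^6)^2=c$$

to $\nabla_p$. Different dyadic $R$ give disjoint sets of pairs, so $\nabla_p\ge c\log(1/\varepsilon)$. Letting $\varepsilon\to0$ and using monotonicity in $p$ gives $\nabla_{p_u}=\infty$. This proves (i). ∎
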